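# Consistent basis pursuit attains the optimal quantization error for structured measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $s$-sparse vector in $\mathbb R^n$ is measured by an $m\times n$ matrix, and each measurement is dithered and rounded to a grid of step $\Delta$. For Fourier, Hadamard and circulant matrices, the best known reconstruction error was of order $\sqrt{s/m}$, against a lower bound of order $s/m$. We close this gap. For every restricted isometry with bounded entries, the minimax error is $\Theta(\Delta s\log(en/s)/m)$, and a linear program attains it. We also determine, up to logarithms, the error when all signals must be recovered simultaneously. It remains $\Delta s/m$ for circulant matrices, but is $\Delta\min\{s^{3/2}/m,\sqrt{s/m}\}$ for Hadamard matrices. The upper bounds come from a multiscale argument that resembles the mismatch principle of Genzel and Kutyniok.

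## 1. The problem and previous results

Let $Q(r)=\Delta(\lfloor r/\Delta\rfloor+\tfrac12)$, applied coordinatewise. Let the dithers $\tau_1,\dots,\tau_m$ be independent and uniform on $[-\Delta/2,\Delta/2)$. The decoder knows $A\in\mathbb R^{m\times n}$, $\tau$, and
$$y=Q(Ax+w+\tau)-\tau,\qquad \|w\|_\infty\le\nu .$$
*Consistent basis pursuit* is the linear program
$$\min\|z\|_1\quad\text{subject to}\quad\|Az-y\|_\infty\le\Delta/2+\nu. \tag{P}$$
In the one-bit model only the signs $\beta_i=\operatorname{sign}((Ax)_i+\tau_i)$ are kept, and the program is
$$\min\|z\|_1\quad\text{subject to}\quad\beta_i\big((Az)_i+\tau_i\big)\ge0\ \text{ for all } i. \tag{P1}$$

The following are the best results I know. Attributions are from memory, and $\tilde O$ hides logarithms.

- **Lower bounds.** Counting quantization cells gives a barrier of order $s/m$ (Goyal–Vetterli–Thao 1998; Jacques–Laska–Boufounos–Baraniuk 2013).
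- **Independent Gaussian or sub-Gaussian rows.** Jacques (2016) obtained $\tilde O(s/m)$ with an intractable decoder. Matsumoto–Mazumdar (2022) obtained it efficiently for Gaussian one-bit measurements, and Chen–Yuan (2024) for dithered sub-Gaussian measurements. Related $1/m$ rates for independent random designs are due to Rangan–Goyal (2001), Powell–Whitehouse (2016) and Yi–Neykov (2024).
- **The program (P).** Moshtaghpour, Jacques, Cambareri, Degraux and De Vleeschouwer (2016) proved decay $m^{-1/4}$ for Gaussian matrices and observed roughly $1/m$ numerically. Related convex programs achieve $m^{-1/3}$ for sub-Gaussian rows (Jung–Maly–Palzer–Stollenwerk 2021).
- **Structured matrices.** Xu–Jacques (2020) proved $\tilde O(\sqrt{s/m})$ for every matrix with the restricted isometry property (RIP). Dirksen–Mendelson (2023) proved this rate for one-bit partial circulant measurements, improving on Dirksen–Jung–Rauhut (2020).

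The open problem is whether structured matrices permit the rate $s/m$, and whether an efficient decoder attains it. Genzel and Kutyniok mention structured designs as a possible extension of their Lasso bounds. They do not consider consistent reconstruction or quantization errors below $m^{-1/2}$.

## 2. New results

Throughout, $1\le s\le n$, $n\ge3$, and $C,c,C_0,\dots$ are positive absolute constants. Write
$$L=\log(en/s),\qquad \|v\|_{\rm av}=m^{-1/2}\|v\|_2,\qquad \sigma_s(x)=\min_{z\ s\text{-sparse}}\|x-z\|_1 .$$

**Assumption (A).** For some $K\ge1$, all entries satisfy $|A_{ik}|\le K$, and
$$\tfrac12\|h\|_2\le\|Ah\|_{\rm av}\le\tfrac32\|h\|_2\quad\text{for all $256s$-sparse }h.$$

This is a deterministic condition. If $m\ge Cs\log^4n$, it holds with $K\le\sqrt2$ and probability at least $1-1/n$ for these matrices:

- Independent uniformly sampled rows of the Hadamard or Fourier matrix (Foucart–Rauhut, *A Mathematical Introduction to Compressive Sensing*, Theorem 12.31). A complex row is replaced by $\sqrt2$ times its real and imaginary parts.
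- Any fixed $m$ rows of a circulant matrix generated by independent random signs (Krahmer–Mendelson–Rauhut 2014, Theorem 1.1).

It also holds with high probability when $m\ge CsL$ for independent sign entries ($K=1$) and Gaussian entries ($K=C\sqrt{\log(mn)}$).

In Theorems 1–3 the matrix is fixed and only the dither is random.

**Theorem 1 (upper bound).** Assume (A). Fix $x\in\mathbb R^n$ and $u,\nu\ge0$. With probability at least $1-e^{-u}$, for every $w$ with $\|w\|_\infty\le \nu$, every solution $\hat x$ of (P) satisfies
$$\|\hat x-x\|_2\le C\left[\frac{\Delta}{m}\big(K^2sL+K\sqrt s\,u\big)+\nu+\frac{\sigma_s(x)}{\sqrt s}\right].$$

**Theorem 2 (lower bound).** Let $A$ be any matrix with $|A_{ik}|\le K$, and let $w=0$. For every decoder $\hat x(y,\tau)$ there is an $s$-sparse $x$ with $\|x\|_2\le\Delta sL/(Km)$ such that
$$\mathbb E\|\hat x-x\|_2\ge c\,\frac{\Delta sL}{Km}.$$

Integrating the tail in Theorem 1 gives the answer to the problem. Under (A), with bounded $K$ and no noise,
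$$\boxed{\ \inf_{\hat x}\ \sup_{x\ s\text{-sparse}}\mathbb E\|\hat x-x\|_2\ \asymp\ \frac{\Delta\,s\log(en/s)}{m}\ }$$
The program (P) attains this rate without knowing $s$ or $\|x\|_2$. To my knowledge, this constant-factor characterization is new even for independent sign entries.

Next we ask that one dither work for all signals. Let $b\ge1$ be such that every submatrix of $A$ with at most $s$ rows and at most $s$ columns has spectral norm at most $b\sqrt s$. The value $b=K\sqrt s$ is always valid.

**Theorem 3 (uniform recovery).** Assume (A) and $\nu=0$. Let $\rho>0$ and
$$H=s\log\Big(\frac{en}{s}\Big(1+\frac{K\rho m}{\Delta}\Big)\Big).$$
With probability at least $1-e^{-H}$, the following hold for all $s$-sparse $x$ with $\|x\|_2\le\rho$.

(a) Every solution of (P) satisfies $\|\hat x-x\|_2\le CK^2\Delta\min\{bH/m,\sqrt{H/m}\}$.

(b) If $\Delta\ge4b\rho$ and $m\ge CK^2b^2H$, every solution of (P1) satisfies $\|\hat x-x\|_2\le CK^2\Delta bH/m$.

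Section 6 shows that $b$ is polylogarithmic for sign, Gaussian and circulant matrices. Part (a) therefore proves the $1/m$ decay observed for (P). By part (b), $Cs\log^5(n)/\varepsilon$ one-bit circulant measurements recover every $s$-sparse vector in the unit ball to accuracy $\varepsilon\le1$. The previous dependence was $\varepsilon^{-2}$.

For Hadamard matrices, the loss caused by $b=\sqrt s$ is unavoidable.

**Theorem 4 (uniform lower bound).** Let $n$ be a power of two, $2\le s\le\sqrt n$, and $m\ge s\log(4s)$. Let $A$ consist of $m$ independent uniform rows of the Walsh–Hadamard matrix. With probability at least $7/8$, for every $\tau$ there are $s$-sparse $x,x'$ of norm at most $2\Delta$ with identical noiseless observations and
$$\|x-x'\|_2\ge c\Delta\min\Big\{\frac{s^{3/2}}m,\sqrt{\frac{s}{m\log s}}\Big\}.$$

This matches Theorem 3(a) up to logarithms. Thus recovering each signal and recovering all signals have polynomially different optimal errors.

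## 3. A multiscale estimate

Genzel and Kutyniok fix an arbitrary target $z$ and study the *mismatch* between the observations and $Az$. They localize to a sphere around $z$ and compare a positive term with a multiplier process. Their error bound has the form
$$(\text{deviation of the mismatch})\cdot\frac{\text{width}}{\sqrt m}+(\text{covariance of the mismatch with the design}).$$
Dithering removes the covariance. The deviation stays of order $\Delta$, which produces the rate $m^{-1/2}$.

Our argument involves a similar but stronger decoupling. At every fixed target, the quantization mismatch is uniform whatever the row is. Hence every centered function of it is uncorrelated with every function of the row, and we can choose functions with small deviation. We take the indicator that the mismatch is at distance about $t$ from an end of its range, whose variance is at most $t/\Delta$. We then compare a positive term with a multiplier process at all dyadic scales $t$.

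Their concentration tools require independent sub-Gaussian rows. We use Maurey's empirical method, averaged as in the margin bounds of Schapire–Freund–Bartlett–Lee and Breiman.

Call the points of $\Delta\mathbb Z-\tau_i$ the *thresholds* of row $i$. The closed intervals between consecutive thresholds are its *cells*. In particular, $[y_i-\Delta/2,y_i+\Delta/2]$ is a cell.

**Proposition 5.** Suppose $|A_{ik}|\le K$ with $K\ge1$. Fix a target $z\in\mathbb R^n$, $\varepsilon>0$ and $u\ge0$. Call $h$ *admissible* if

- $\|h\|_1\le12\sqrt s\,\varepsilon$, and
- for all but at most $u$ rows $i$, both $(Az)_i$ and $(A(z+h))_i$ lie within $\varepsilon/10$ of a common cell of row $i$.

With probability at least $1-e^{-u}$, for every admissible $h$ and every $T\in(0,2\Delta]$, the vector $v=Ah$ satisfies
$$\frac1m\sum_i v_i^2\,\mathbf 1\{|v_i|\le T\}\le\frac38\varepsilon^2+\frac{C_0\Delta}{m}\big(\varepsilon K^2sL+Tu\big). \tag{1}$$

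**Proof.**

*Step 1: scales and finite sets.* Put $d=144K^2s$ and $R=\sqrt d\,\varepsilon$. Every admissible $h$ has $\|Ah\|_\infty\le K\|h\|_1\le R$. Define
$$t_j=2^j\varepsilon/10,\qquad J=\{j\ge0:\ 5t_j<\min(R,2\Delta)\}.$$
For $j\in J$ we have $2t_j<\Delta$ and $d\,4^{-j}>1/4$. Set
$$p_j=\frac{t_j}{\Delta},\qquad \eta_j=2^{-8-3j},\qquad u_j=u+j+2,\qquad N_j=\Big\lceil\frac{2R^2}{t_j^2}\log\frac1{\eta_j}\Big\rceil .$$
Since $2R^2/t_j^2=200d\,4^{-j}$, we have $d\,4^{-j}\le N_j\le Cd(j+1)4^{-j}$.

The *atoms* are the vectors $0$ and $\pm(R/K)A_k$, where $A_1,\dots,A_n$ are the columns of $A$. Let $\mathcal V_j$ be the set of averages of $N_j$ atoms, with repetition allowed. Then
$$\log|\mathcal V_j|\le\log\binom{2n+N_j}{N_j}\le N_j\log\big(e(1+4^jn/s)\big)\le2(j+1)LN_j .$$
Also $j+2\le8d(j+1)4^{-j}$. Therefore
$$\log|\mathcal V_j|+3u_j\le CdL(j+1)^24^{-j}+3u. \tag{2}$$

*Step 2: multipliers.* The mismatches at the target,
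$$e_i=Q((Az)_i+\tau_i)-\tau_i-(Az)_i,$$
are independent and uniform on $(-\Delta/2,\Delta/2]$. Put $U_i^\pm=\Delta/2\pm e_i$. Each $U_i^\pm$ is uniform on $[0,\Delta]$, and the points $(Az)_i\pm U_i^\pm$ are thresholds. Define
$$\xi_{ij}^\pm=\mathbf 1\{t_j<U_i^\pm\le2t_j\},\qquad\text{so that}\quad\mathbb E\,\xi_{ij}^\pm=p_j .$$
For $f\in\mathbb R^m$ let
$$F_j(f)=\#\{i:|f_i|>4t_j\},\qquad G_j(f)=\sum_i\Big(\xi^+_{ij}\mathbf 1\{f_i>4t_j\}+\xi^-_{ij}\mathbf 1\{f_i<-4t_j\}\Big).$$
Here $p_jF_j$ is the positive term and $G_j-p_jF_j$ is the centered multiplier process.

For fixed $f$, the variable $G_j(f)$ is binomial with parameters $F_j(f)$ and $p_j$. Hence $\mathbb Ee^{-G_j(f)}\le e^{-p_jF_j(f)/2}$. By Markov's inequality and a union bound, except with probability $e^{-u_j}$,
$$\tfrac12p_jF_j(f)\le G_j(f)+\log|\mathcal V_j|+u_j\quad\text{for all }f\in\mathcal V_j. \tag{3}$$

The variables $X_i=(\xi_{ij}^++\xi_{ij}^-)/2$ are independent, lie in $[0,1]$, and have mean $p_j$. Thus $\mathbb Ee^{X_i}\le e^{2p_j}$, and except with probability $e^{-u_j}$,
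$$\sum_i(\xi_{ij}^++\xi_{ij}^-)\le4p_jm+2u_j. \tag{4}$$

Since $2\sum_{j\ge0}e^{-u_j}\le e^{-u}$, both (3) and (4) hold for all $j\in J$ with probability at least $1-e^{-u}$. Fix such a dither.

*Step 3: one scale.* Let $h$ be admissible, $v=Ah$, and $j\in J$. For every non-exceptional row,
$$\xi_{ij}^\pm=1\ \Longrightarrow\ \pm v_i\le3t_j. \tag{5}$$
To see this for the plus sign, let $[\alpha,\alpha+\Delta]$ be the common cell. Then $\alpha\le(Az)_i+\varepsilon/10<(Az)_i+U_i^+$. The two ends of this chain are thresholds, so $\alpha+\Delta\le(Az)_i+U_i^+$. Hence $v_i\le U_i^++\varepsilon/10\le3t_j$. The minus sign is symmetric.

Draw the atom $\operatorname{sign}(h_k)(R/K)A_k$ with probability $K|h_k|/R$, and the atom $0$ with the remaining probability. This random vector has mean $v$ and coordinates in $[-R,R]$. Let $f\in\mathcal V_j$ be the average of $N_j$ independent draws, and write $\mathbb P',\mathbb E'$ for this auxiliary randomness. Hoeffding's inequality gives, for each $i$ and each sign,
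$$\mathbb P'\{\pm(f_i-v_i)\ge t_j\}\le e^{-N_jt_j^2/(2R^2)}\le\eta_j .$$

Let $M_j=\#\{i:|v_i|>5t_j\}$. Then $\mathbb E'F_j(f)\ge(1-\eta_j)M_j\ge M_j/2$. Each exceptional row contributes at most $1$ to $G_j$, so (4) and (5) give
$$\mathbb E'G_j(f)\le\eta_j(4p_jm+2u_j)+u .$$
Taking $\mathbb E'$ in (3) yields $\tfrac14p_jM_j\le4\eta_jp_jm+\log|\mathcal V_j|+3u_j$. By (2),
$$\frac{M_j}{m}\le16\eta_j+\frac{C\Delta}{m\,2^j\varepsilon}\Big(dL(j+1)^24^{-j}+u\Big). \tag{6}$$

*Step 4: summation.* Coordinates with $|v_i|\le\varepsilon/2$ contribute at most $\varepsilon^2/4$ to the left side of (1). Every other coordinate with $|v_i|\le T$ satisfies $5t_j<|v_i|\le2^j\varepsilon$ for some $j\in J$ with $2^j<2T/\varepsilon$. By (6), the left side of (1) is at most
$$\frac{\varepsilon^2}4+16\varepsilon^2\sum_{j\ge0}4^j\eta_j+\frac{C\Delta\varepsilon}{m}\Big(dL\sum_{j\ge0}(j+1)^22^{-j}+\frac{4Tu}{\varepsilon}\Big).$$
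The second term equals $\varepsilon^2/8$, and the last series converges. This proves (1). ∎

## 4. Proofs of the upper bounds

We use a standard fact. If $h$ is split into blocks $h^0,h^1,\dots$ of $k$ coordinates in order of decreasing magnitude, then
$$\sum_{l\ge1}\|h^l\|_2\le\|h\|_1/\sqrt k. \tag{7}$$

**Lemma 6 (standard).** Assume (A). If $\|x+h\|_1\le\|x\|_1$, then
$$\|h\|_2\le4\|Ah\|_{\rm av}+\frac{\sigma_s(x)}{\sqrt s},\qquad\|h\|_1\le8\sqrt s\,\|Ah\|_{\rm av}+4\sigma_s(x).$$

**Proof.** Take $k=256s$. By (A) and (7), $\|h^0\|_2\le2\|Ah\|_{\rm av}+3\|h\|_1/\sqrt k$. Hence
$$\|h\|_2\le2\|Ah\|_{\rm av}+\frac{\|h\|_1}{4\sqrt s}.$$
Let $S$ index the $s$ largest entries of $x$ in magnitude. The hypothesis gives $\|h_{S^c}\|_1\le\|h_S\|_1+2\sigma_s(x)$, so $\|h\|_1\le2\sqrt s\|h\|_2+2\sigma_s(x)$. Combining this with the display proves both claims. ∎

**Proof of Theorem 1.** Work on the event of Proposition 5 with $z=x$ and
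$$\varepsilon=20C_0\frac\Delta m\big(K^2sL+K\sqrt s\,u\big)+10\nu+\frac{\sigma_s(x)}{\sqrt s}.$$
The vector $x$ is feasible for (P), so Lemma 6 applies to $h=\hat x-x$. It suffices to show $\|Ah\|_{\rm av}\le\varepsilon$, since then $\|h\|_2\le5\varepsilon$.

Suppose $\|Ah\|_{\rm av}>\varepsilon$. Lemma 6 gives $\|h\|_1\le12\sqrt s\|Ah\|_{\rm av}$. Feasibility gives $10\nu<\|Ah\|_\infty\le\Delta+2\nu$, so $\nu<\Delta/8$ and $\|Ah\|_\infty\le2\Delta$.

Shrink $h$ by a scalar so that $v=Ah$ has $\|v\|_{\rm av}=\varepsilon$. By convexity, $x+h$ remains feasible. Since $\nu\le\varepsilon/10$, the vector $h$ is admissible. Apply (1) with $T=\|v\|_\infty\le\min(2\Delta,12K\sqrt s\,\varepsilon)$:
$$\frac58\varepsilon\le\frac{C_0\Delta}m\big(K^2sL+12K\sqrt s\,u\big).$$
This contradicts the choice of $\varepsilon$. ∎

**Proof of Theorem 3.** If $H>m$, part (a) follows from Lemma 6 and $\|A(\hat x-x)\|_\infty\le\Delta$, and part (b) is vacuous. So assume $H\le m$. For a large constant $C_2\ge20$, put
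$$\varepsilon=C_2K^2\Delta\min\{bH/m,\sqrt{H/m}\}\ \ge\ C_2K^2\Delta H/m .$$

We now use the freedom to choose a target other than the signal. On each support of size $s$, take an $\varepsilon/(10K\sqrt s)$-net of the ball of radius $\rho$. Since $\varepsilon\ge20\Delta\sqrt s/m$, the total number of net points is at most
$$\binom ns\big(1+20K\sqrt s\rho/\varepsilon\big)^s\le e^H.$$
Every signal $x$ in the theorem has a net point $z$ with $\|A(x-z)\|_\infty\le\varepsilon/10$. Apply Proposition 5 with $u=2H$ at every net point. The total failure probability is at most $e^{-H}$.

Fix $x$ and let $h=\hat x-x$, for either program. Since $x$ is feasible, Lemma 6 reduces the claim to $\|Ah\|_{\rm av}\le\varepsilon$. Suppose this fails, and shrink $h$ so that $v=Ah$ has $\|v\|_{\rm av}=\varepsilon$. Then $x+h$ is feasible, $\|h\|_2\le4\varepsilon$, and $\|h\|_1\le8\sqrt s\,\varepsilon$.

Put $T_0=12b\varepsilon$. By (7) with $k=s$, every set $I$ of at most $s$ rows satisfies
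$$\|v_I\|_2\le b\sqrt s\,\big(\|h\|_2+\|h\|_1/\sqrt s\big)\le\sqrt s\,T_0 .$$
So fewer than $s$ coordinates of $v$ exceed $T_0$ in magnitude, and their squares sum to at most $sT_0^2$.

We check that $h$ is admissible for the target $z$.

- In case (a), $(Ax)_i$ and $(Ax)_i+v_i$ share a cell for every $i$. In particular $\|v\|_\infty\le\Delta$.
- In case (b), the condition on $m$ gives $T_0\le\Delta/4$. By the definition of $b$, fewer than $s$ rows have $|(Ax)_i|>b\rho$. Thus, outside at most $2s\le u$ rows, both $|(Ax)_i|$ and $|v_i|$ are at most $\Delta/4$. On those rows, $(Ax)_i+\tau_i$ and $(Ax)_i+v_i+\tau_i$ both lie in $\beta_i[0,\Delta]$, so $(Ax)_i$ and $(Ax)_i+v_i$ share a cell.

Replacing $x$ by $z$ moves both points by at most $\varepsilon/10$, so $h$ is admissible.

Let $T=\min(T_0,\Delta)$. In both cases $\sum_iv_i^2\mathbf 1\{|v_i|>T\}\le sT^2\le\Delta TH$. Together with (1) and $sL\le H$, this gives
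$$\frac58\varepsilon^2\le\frac{\Delta H}{m}\Big(C_0K^2\varepsilon+(2C_0+1)\min(12b\varepsilon,\Delta)\Big).$$
Whichever term attains the minimum in the definition of $\varepsilon$, the right side is at most $(25C_0+12)\varepsilon^2/C_2$. This is a contradiction for large $C_2$. ∎

## 5. Proofs of the lower bounds

**Proof of Theorem 2.** Take $s$ disjoint blocks of $\lfloor n/s\rfloor$ coordinates. Independently in each block, choose a uniform position and a uniform sign, and give that entry magnitude $\delta/\sqrt s$. The resulting vector $x$ has norm $\delta$. It encodes $s$ independent uniform symbols from an alphabet of size $q=2\lfloor n/s\rfloor$, and $L/3\le\log q\le L$.

Fix a row $i$ and let $V=(Ax)_i$. Independence of the signs gives $\mathbb EV^2\le K^2\delta^2$. Given $\tau_i$, the value $y_i$ is determined by the bits $\mathbf 1\{V\ge k\Delta-\tau_i\}$, $k\in\mathbb Z$. Let $\varphi$ be the binary entropy function. Subadditivity of entropy, followed by averaging over $\tau_i$, gives
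$$\operatorname{Ent}(y_i\mid\tau_i)\le\frac1\Delta\int_{\mathbb R}\varphi\big(\mathbb P\{V\ge r\}\big)\,dr\le\frac{K\delta}{\Delta}\Big(4\log2+2\int_2^\infty\varphi(r^{-2})\,dr\Big)=\frac{C_3K\delta}{\Delta}.$$
The second inequality uses Chebyshev's inequality for $|r|>2K\delta$. Since $x$ and $\tau$ are independent, the mutual information satisfies $I(x;y,\tau)\le C_3mK\delta/\Delta$. Choose
$$\delta=\frac{\Delta s\log q}{3C_3Km},\qquad\text{so that}\qquad I(x;y,\tau)\le\tfrac13s\log q .$$

Round $\hat x$ to a nearest codeword $\tilde x$. Let $D$ be the fraction of wrong symbols and $\pi=\mathbb ED$. Fano's inequality for each symbol and concavity of $\varphi$ give
$$I(x;y,\tau)\ge s\big((1-\pi)\log q-\varphi(\pi)\big).$$
If $\pi\le0.1$, the right side is at least $0.4\,s\log q$, because $\varphi(0.1)<\frac12\log2$. Hence $\pi>0.1$. Finally,
$$\|\hat x-x\|_2\ge\tfrac12\|\tilde x-x\|_2\ge\delta\sqrt{D/2}\ge\delta D/\sqrt2 .$$
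The risk averaged over the codewords is therefore at least $\delta/15$. ∎

**The entry bound cannot be dropped.** Take an RIP sign matrix with $m_0\asymp sL$ rows, multiply it by $\sqrt{m/m_0}$, and append $m-m_0$ zero rows. The RIP is preserved. Theorem 2, applied to the nonzero rows, gives error at least $c\Delta\sqrt{sL/m}$. So the RIP alone cannot improve the Xu–Jacques exponent.

**Proof of Theorem 4.** Index the columns by $\mathbb F_2^\ell$, so that the rows are independent uniform characters $\chi_i$. Let $k$ be the largest power of two not exceeding $s/2$. Let $r$ be the largest power of two not exceeding $\min\{k,m/(k\log(8k))\}$, a quantity that is at least $1$. Since $rk\le n$, there are subspaces $V,W$ with $|V|=r$, $|W|=k$ and $V\cap W=\{0\}$.

Call row $i$ *active* if $\chi_i$ is trivial on $V$. Its *class* is the restriction $\chi_i|_W$. For each of the $k$ classes, the number of active rows is binomial with mean $\mu=m/(rk)\ge\log(8k)$. It is at least $3\mu$ with probability at most $e^{(e-1)\mu-3\mu}\le1/(8k)$. So with probability at least $7/8$, every class has fewer than $3\mu$ active rows.

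Fix such a matrix and any dither, and put $\gamma=\Delta/(4\mu)$. The thresholds of the active rows in class $\psi$ form a $\Delta$-periodic set with fewer than $3\mu$ points per period. Hence some interval $[\theta_\psi,\theta_\psi+\gamma]$ with $\theta_\psi\in[0,\Delta)$ contains none of them. Define
$$x_j=\frac{\mathbf 1\{j\in W\}}{k}\sum_\psi\theta_\psi\,\psi(j),\qquad x'=x+\frac\gamma r\mathbf 1_V .$$

By orthogonality of characters, $(Ax)_i=\theta_\psi$ for rows of class $\psi$, and $\|x\|_2\le\Delta$. Moreover, $(Ax')_i-(Ax)_i$ equals $\gamma$ on active rows and $0$ on the others. The observations therefore coincide. Both vectors are $s$-sparse with norm at most $2\Delta$, and
$$\|x-x'\|_2=\frac{\gamma}{\sqrt r}=\frac{\Delta k\sqrt r}{4m}.$$
Substituting $k>s/4$ and $r>\frac12\min\{k,m/(k\log(8k))\}$ completes the proof. ∎

## 6. The parameter $b$

**Lemma 7.** With probability at least $1-1/n$, one may take $b=C\sqrt{\log(mn)}$ for independent sign or standard Gaussian entries, and $b=C\log^2n$ for a partial circulant matrix generated by random signs.

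**Proof.** For independent entries, the usual $1/4$-net argument shows that a fixed submatrix of size at most $s\times s$ has norm above $2t$ with probability at most $9^{2s}e^{-t^2/2}$. Take $t=C\sqrt{s\log(mn)}$ and a union bound over the at most $(mn)^s$ maximal such submatrices.

For the circulant case we use the entropy estimates of Rudelson–Vershynin and Krahmer–Mendelson–Rauhut. Dirksen and Mendelson use a bound of the same kind. Write $A_{ik}=g_{i-k}$, and let $\Sigma$ be the set of $s$-sparse vectors in the unit ball of $\mathbb R^n$. We must bound the supremum over $a,f\in\Sigma$ of
$$X_{a,f}=\sum_{i,k}a_ig_{i-k}f_k=\langle g,a\star f\rangle,$$
where $\star$ is cyclic correlation.

Let $\|a\|_*$ be the largest modulus of an unnormalized Fourier coefficient of $a$. By Parseval's identity,
$$\|a\star f-a'\star f'\|_2\le\|a-a'\|_*+\|f-f'\|_* .$$
So $X$ has sub-Gaussian increments in the metric on the right, whose diameter is at most $4\sqrt s$. For $0<t\le2\sqrt s$, the covering numbers satisfy
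$$\log\mathcal N(\Sigma,\|\cdot\|_*,t)\le\min\big\{s\log\big(n(1+2\sqrt s/t)\big),\ Cst^{-2}\log^2n\big\}.$$
The first bound is volumetric. For the second, approximate $a\in\Sigma$ by an average of $\lceil Cst^{-2}\log n\rceil$ random vectors, each equal to zero or to $\pm\sqrt s$ times a basis vector. Then apply Hoeffding's inequality to the $n$ Fourier coefficients.

Using the first bound for $t\le1$ and the second for $t>1$, the entropy integral is at most $C\sqrt s\log^2n$. Dudley's tail inequality (Vershynin, *High-Dimensional Probability*, Theorem 8.1.6) bounds $\sup|X_{a,f}-X_{0,0}|$ by $C(\text{entropy integral}+\lambda\cdot\text{diameter})$, except with probability $2e^{-\lambda^2}$. Take $\lambda=\sqrt{\log(2n)}$ and note that $X_{0,0}=0$. ∎

## 7. Scope

The fixed-signal rate is sharp up to constants for bounded $K$. The uniform rates for circulant and Hadamard matrices are sharp only up to logarithms. For cyclic Fourier matrices, Theorems 1–3 apply, but I do not prove an analogue of Theorem 4.

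As usual in consistent reconstruction, the decoder must know the dither. Theorem 1 tolerates bounded adversarial noise before quantization. I make no claim about bit flips after quantization, which Dirksen and Mendelson handle at the slower rate.
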